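\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\title{Functions of the number of prime divisors as weights in the $L^1$ ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $g(n)$ be the number of prime factors of $n$, counted with or without multiplicity. We prove that $F(g(n))$ is a good weight for the pointwise ergodic theorem in $L^1$ for every positive function $F$ with $|\log F(k)|=O(k/\log k)$, and that this growth condition is optimal. The case $F(k)=k$ is a theorem of Buczolich. We also prove that for an infinite set $E=\{k_1<k_2<\dots\}$ the $L^1$ pointwise ergodic theorem holds along $\{n:g(n)\in E\}$ if and only if
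$$k_{i+1}-k_i=O\big(k_i/\sqrt{\log k_i}\big).$$
\end{abstract}

\section{Introduction}

Let $\omega(n)$ be the number of primes, and $\Omega(n)$ the number of prime powers, dividing $n$. Cuny and Weber \cite{CW} proved that these functions and their positive integer powers are good weights for the pointwise ergodic theorem in $L^p$, $p>1$. Buczolich \cite{B} proved that $\omega$ and $\Omega$ remain good in $L^1$. We extend his theorem to a large class of functions of $\omega$ and $\Omega$.

Throughout, $g$ is $\omega$ or $\Omega$. For $F:\{0,1,\dots\}\to[0,\infty)$ put $w(n)=F(g(n))$ and $S_K=\sum_{n\le K}w(n)$. If $(X,\mathcal A,\mu,\tau)$ is an ergodic probability preserving system and $S_K>0$, put
$$\cM_Kf(x)=\frac1{S_K}\sum_{n=1}^Kw(n)f(\tau^nx).$$
We call $F$ \emph{good} if $\cM_Kf\to\int f\,d\mu$ a.e., for every such system and every $f\in L^1$. We call $F$ \emph{bad} if every invertible ergodic system on a non-atomic Lebesgue space carries an $f\in L^1$ with $\sup_K|\cM_Kf|=\infty$ on a set of positive measure.

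Theorem \ref{main} gives a sufficient condition for $F$ to be good. It requires no monotonicity or smoothness, and Theorem \ref{sharp} shows that it is sharp in two senses. First, all $F$ with $|\log F(k)|=O(k/\log k)$ are good, and no larger order of growth has this property. Second, the indicator of an infinite set $\{k_1<k_2<\dots\}$ is good if $k_{i+1}-k_i=O(k_i/\sqrt{\log k_i})$, and bad otherwise. Thus the $L^1$ ergodic theorem holds along the integers for which $g(n)$ is a square, or a prime, although these have density zero. For the set $\{\lfloor\exp(i^\alpha)\rfloor:i\in\N\}$, $\alpha>0$, it holds exactly when $\alpha\le2/3$.

The functions $\exp(ck/\sqrt{\log k})$, $c\in\mathbb R$, are covered as well. We do not reach $F(k)=2^k$, so Problem 9.1 of \cite{CW}, on $2^{\omega(n)}$ and the divisor function in $L^1$, is not settled here.

The proof in \cite{B} rests on high moments of $g(n)/\log\log n$. Our normalized weights need not have any bounded moment of order greater than one. We remove the large primes with a sieve of Brun--Hooley type \cite{FH} and an $\ell^2$ argument of the kind used in \cite{UZ,LV1}, truncating as in \cite{JOP}. For the small primes we pass to Kubilius' probabilistic model by Maurey's sampling method. Sampling is used for another $L^1$ problem in \cite{BCK}. Bounded functions are treated by the circle method, following \cite{Bo,W,CW}. Divergence in $L^1$ was proved along the squares by Buczolich and Mauldin \cite{BM} and along the primes by LaVictoire \cite{LV2}. Our counterexample borrows from these papers the idea of placing mass on the multiples of a highly composite number.

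\section{Preliminary results}

The integer $K$ is always large. We write
$$L=\log\log K,\quad \eps=(\log L)^{-1/2},\quad\eta=(\log L)^{-1/3},\quad \pi_k(L)=e^{-L}\frac{L^k}{k!},$$
and put $\pi_k=F(k)=0$ for $k<0$. The mean of a function $h$ over a finite set $J$ is $\langle h\rangle_J$.

We use the following standard estimates of Sathe and Selberg, see \cite[Chapters II.5, II.6]{T}:
\begin{gather}
\sum_{n\le K}e^{s(g(n)-L)}\ll Ke^{s^2L}\qquad(|s|\le1/2),\label{mgf}\\
\#\{n\le K:g(n)=k\}\ll K\pi_k(L)\qquad(k\le3L/2),\label{upper}\\
\#\{n\le K:d\mid n,\ g(n)=k\}\sim\frac Kd\pi_k(L)\qquad(d\text{ fixed},\ k/L\to1).\label{asym}
\end{gather}
For $d>1$, \eqref{asym} is Selberg's theorem for the series $\sum_nz^{g(dn)}n^{-s}$. This series differs from the one with $d=1$ in finitely many Euler factors, and agrees with it at $z=1$.

Let $L/2\le k\le2L$ and $\zeta=k/L$. By Stirling's formula,
\begin{equation}\label{stir}
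\pi_k(L)\asymp L^{-1/2}\exp\big(-L(\zeta\log\zeta-\zeta+1)\big).
\end{equation}
Also $\pi_u(x)=\zeta^{-u}e^{(\zeta-1)x}\pi_u(\zeta x)$ and $\max_u\pi_u(x)\ll x^{-1/2}$. Hence for $t\in\Z$ and $0\le\lambda\le L/2$,
\begin{equation}\label{tilt}
\pi_{k-t}(L-\lambda)\ll\pi_k(L)\,\zeta^te^{-(\zeta-1)\lambda}\le\pi_k(L)\,\zeta^{t-\lambda}.
\end{equation}

We call $F$ \emph{admissible} if there is $A\ge1$ such that for every large real $L$ there is an integer $k_L$ with $|k_L-L|\le A\eps L$, $F(k_L)>0$ and
\begin{equation}\label{adm}
F(k)\le F(k_L)\exp\big(A\eps^2L+A\eps|k-L|\big)\quad\text{for all }k.
\end{equation}
For admissible $F$ we put $B=7A$ and $m=m(L)=\sum_kF(k)\pi_k(L)$, and implied constants may depend on $F$.

\begin{lemma}\label{basic}
Let $F$ be admissible.
\begin{itemize}
\item[(i)] $F(k)\le m\exp(2A^2\eps^2L+A\eps|k-L|)$. In particular, $F(k)\le m(\log K)^{o(1)}$ for $k\le11L$, and $\sum_{n\le K,\,g(n)>10L}w(n)\ll Km(\log K)^{-3}$.
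\item[(ii)] $\sum_{n\le K,\,d\mid n}w(n)\sim Km/d$ for fixed $d$, and $m(L')\sim m(L)$ for $|L'-L|\le2$.
\item[(iii)] $\sum_uF(t+u)\pi_u(L-\lambda)\ll me^{2B\eps|t-\lambda|}$ for $t\in\Z$ and $0\le\lambda\le L/2$.
\item[(iv)] $\sum_{n\le K,\,d\mid n}w(n)\ll Km\,d^{-0.99}$ for $d\le\sqrt K$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{stir}, $m\ge F(k_L)\exp(-A^2\eps^2L)$. With \eqref{adm}, and \eqref{mgf} for $s=1/2$, this gives (i).

Let $\mathcal W=\{k:|k-L|\le B\eps L\}$. For $k\notin\mathcal W$, (i) gives
$F(k)\le m\exp(-5A^2\eps^2L+2A\eps|k-L|)$.
Therefore, if an integer valued random variable $V$ satisfies $\E e^{s(V-L+\lambda)}\ll e^{s^2L}$ for $s=\pm2A\eps$, then
\begin{equation}\label{tail}
\E\big(F(t+V)\one_{t+V\notin\mathcal W}\big)\ll me^{-\eps^2L}e^{2A\eps|t-\lambda|}.
\end{equation}
Taking $t=\lambda=0$, we see that the values outside $\mathcal W$ contribute $o(m)$ to $m$ and $o(Km)$ to $S_K$. On $\mathcal W$ we have \eqref{asym} and $\pi_k(L')\sim\pi_k(L)$. This gives the first part of (ii), and $m(L')\ge(1-o(1))m(L)$. The reverse inequality follows by symmetry.

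For (iii), use \eqref{tail} with $V$ Poisson of mean $L-\lambda$, and \eqref{tilt} on $\mathcal W$, where $|\log\zeta|\le2B\eps$. By \eqref{mgf} and \eqref{upper} the same argument gives $\sum_{n\le K/d}F(t+g(n))\ll (K/d)me^{2B\eps t}$ for $t\ge0$. Summing over $0\le t\le\Omega(d)$ proves (iv).
\end{proof}

Next we introduce the probabilistic model. Let $L/4\le\log y\le L^4$, let $\lambda=\log\log y$, and let $Q$ be the least common multiple of the integers up to $y$. Let $g_y(n)$ count the primes (if $g=\omega$) or the prime powers (if $g=\Omega$) which divide $n$ and do not exceed $y$. Let $\xi$ be a random integer, uniformly distributed modulo a common multiple of all the periods that occur. Its residues modulo powers of distinct primes are independent. For $|s|\le1/2$ the prime $p\le y$ contributes the factor $1+(e^s-1)/p+O(|s|p^{-2})$ to $\E e^{sg_y(\xi)}$, so
\begin{equation}\label{model}
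\E e^{sg_y(\xi)}=\exp\big((e^s-1)\lambda+O(|s|)\big).
\end{equation}
The next lemma is a version of Kubilius' fundamental lemma with several shifts.

\begin{lemma}\label{kub}
Let $P$ be an arithmetic progression with at least $\sqrt K$ terms and difference prime to $Q$. Let $z_1,\dots,z_b\in\Z$, where $b\le(\log K)^{1/3}$. If $x$ is uniform in $P$, the laws of $(g_y(z_i-x))_{i\le b}$ and $(g_y(z_i-\xi))_{i\le b}$ differ by $O(e^{-\sqrt{\log K}})$ in total variation.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of distinct classes $z_i\bmod q$, with $q\le y$ a prime power. Then $\#\mathcal C\le by$. Let $Z$ be the number of these classes which contain $\xi$, and $Z_p$ the part of $Z$ due to powers of $p$. We have $9^{Z_p}\le y^4$. Since $\PP(Z_p\ge a)\le bp^{-a}$, also $\E9^{Z_p}\le1+18b/p$ for $p>18$. Hence $\E9^Z\le e^{O(b\log y)}$.

Put $r=\lceil\sqrt{\log K}\rceil$. For $\mathcal T\subset\mathcal C$ with $\#\mathcal T<r$, Bonferroni's inequalities give the probability of lying in exactly the classes of $\mathcal T$ as
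$$\sum_{\mathcal U\supset\mathcal T,\ \#\mathcal U<r}(-1)^{\#(\mathcal U\setminus\mathcal T)}\PP\big(\textstyle\bigcap\mathcal U\big),$$
with an error of at most $\sum_{\mathcal U\supset\mathcal T,\,\#\mathcal U=r}\PP(\bigcap\mathcal U)$. The probability of lying in at least $r$ classes is at most $\sum_{\#\mathcal U=r}\PP(\bigcap\mathcal U)$. Both facts hold for $x$ and for $\xi$. Each $\bigcap\mathcal U$ is empty or is a class modulo a divisor of $Q$, so its two probabilities differ by at most $K^{-1/2}$. As $\binom Zr\le8^{-r}9^Z$, the distance is
$$\ll2^r\Big(\E\binom Zr+(by+1)^rK^{-1/2}\Big)\ll4^{-r}e^{O(b\log y)}+K^{-1/3}\ll e^{-r}.\qedhere$$
\end{proof}

We now construct a sieve majorant. Let $i_0$ be a large absolute constant. For $i\ge i_0$ let $\omega_i(n)$ count the primes $p\mid n$ with $p>y$ and $K^{e^{-i-1}}<p\le K^{e^{-i}}$. Only $i\le L$ occur. Put $U=\sum_i\omega_i$. By Mertens' theorem, with $p$ running over the primes counted by $U$,
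\begin{equation}\label{pois}
\PP(U(\xi)=u)\le\frac1{u!}\Big(\sum_p\frac1{p-1}\Big)^u\prod_p\Big(1-\frac1p\Big)\ll\pi_u(L-\lambda).
\end{equation}
Call $n$ \emph{regular} if $1\le n\le K$, $g(n)\le10L$, and $n$ has no divisor $p^a>y$ with $a\ge2$. The last condition fails for $O(Ky^{-1/2})$ integers $n\le K$. For regular $n$ we have $g(n)=g_y(n)+U(n)+O(1)$. Put
$$\kappa(j)=(1+|j|)^{-2}e^{-\eta|j|},\quad\text{so that}\quad\kappa(j+j')\ge\kappa(j)\kappa(j').$$

\begin{lemma}\label{sieve}
Let $G:\Z\to(0,\infty)$ satisfy $\kappa(j)G(k+j)\le G(k)$ for all $j,k$. Then there are functions
$$\nu(t,n)=\sum_da_d(t)\one_{d\mid n}\ge0\qquad(t\ge0,\ n\in\Z),$$
where $d\le K^{1/10}$ is squarefree with all prime factors above $y$, with the following properties. All constants are absolute.
\begin{itemize}
\item[(i)] $G(g(n))\ll\nu(g_y(n),n)$ for regular $n$.
\item[(ii)] $\E\,\nu(t,\xi)^q\ll\E\,G(t+U(\xi))^q$ for $q=1,2,4$.
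\item[(iii)] $|a_d(t)|\le e^{L^2}C^{\omega(d)}G(t)\one_{t\le10L}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r_i=2\lfloor e^ii^{-5/4}\rfloor$ and $\Lambda_i=1/\kappa(\min(e^{i+1},10L))$. For $0\le k\le r_i$ consider the polynomial
$$P_{i,k}(u)=\binom uk\binom{u-k-1}{r_i}+\one_{k=0}\,\Lambda_i\binom u{r_i+1}.$$
Its degree is at most $2r_i$. At integers $0\le u\le r_i$ it equals $\one_{u=k}$. At integers $u>r_i$ we have $0\le P_{i,k}(u)\le2\Lambda_i4^u$ and $P_{i,0}(u)\ge\Lambda_i$. Define
$$\nu(t,n)=\one_{t\le10L}\sum_{(k_i):\,0\le k_i\le r_i}G\Big(t+\sum_ik_i\Big)\prod_iP_{i,k_i}(\omega_i(n)).$$
This has the required form, because $\sum_{i\ge i_0}2r_ie^{-i}\le1/10$.

If $n$ is regular, then $\omega_i(n)\le\min(e^{i+1},10L)$. Take $k_i=\omega_i(n)$ when $\omega_i(n)\le r_i$, and $k_i=0$ otherwise. This single term of $\nu(g_y(n),n)$ is at least $G(g_y(n)+U(n))$, which proves (i).

Summing over one $k_i$ at a time and using $1/\kappa(j)\le5^{|j|}$ for integers $j$, we get
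\begin{equation}\label{nuup}
\nu(t,n)\le G(t+U(n))\prod_i\Xi_i(n),
\end{equation}
where $\Xi_i=1$ if $\omega_i\le r_i$, and $\Xi_i=\Lambda_iC^{\omega_i}$ otherwise. As $\prod_i\Lambda_i\le e^{L^2}$, M\"obius inversion gives (iii).

We have $\PP(\omega_i(\xi)=u)\le C^u/u!$ and $r_i\log r_i\sim2e^ii^{-1/4}$. So for any fixed $C'$,
$$\E\big(C'^{\,\omega_i}\one_{\omega_i>r_i}\big)\ll\exp(-e^ii^{-1/4}).$$
On the other hand $4\log\Lambda_i\le\frac12e^ii^{-1/4}$. For $i\le2\log L$ this holds because $\eta i^{1/4}=o(1)$, and for larger $i$ because $L\le e^{i/2}$. Since $\PP(\omega_i=0)\gg1$, for every $s\in\Z$ and $q=1,2,4$ we obtain
\begin{align*}
\E\big(G(s+\omega_i)\Xi_i\big)^q&\le\E\,G(s+\omega_i)^q+O(2^{-i})G(s)^q\\
&\le(1+O(2^{-i}))\,\E\,G(s+\omega_i)^q.
\end{align*}
The $\omega_i(\xi)$ are independent. Applying this to each of them in \eqref{nuup} proves (ii).
\end{proof}

For admissible $F$ put $G(k)=\sum_jF(k-j)\kappa(j)\ge F(k)$ and $G^*=G(g_y(\xi)+U(\xi))$. For $T>0$, Lemma \ref{sieve} applies to $\min(G,T)$. With the resulting coefficients put
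$$\nu_T(n)=\nu(g_y(n),n),\qquad\Psi_T(n)=\sum_d\frac{a_d(g_y(n))}d,\qquad\Delta_T=\nu_T-\Psi_T.$$
Thus $\Psi_T(\xi)$ is the conditional expectation of $\nu_T(\xi)$ given $\xi\bmod Q$.

\begin{lemma}\label{corr}
Let $F$ be admissible and $L^2\le\log y\le L^4$. Then $\E G^*\ll m$, $\E(G^*)^4\ll m^4\log K$, and
\begin{equation}\label{psi}
\Psi_T(n)\ll m\,e^{2B\eps|g_y(n)-\lambda|}\one_{g_y(n)\le10L}.
\end{equation}
If $J$ is an interval of $4K$ integers and $z\ne z'$ are in $J$, then, uniformly in $T,T'$,
\begin{gather}
|\langle\Delta_T(z-\cdot)\Delta_{T'}(z'-\cdot)\rangle_J|\ll m^2(\log K)^{-2},\label{off}\\
\langle\nu_T(z-\cdot)^2+\Delta_T(z-\cdot)^2\rangle_J\ll\E\min(G^*,T)^2+m^2(\log K)^{-2}.\label{diag}
\end{gather}
\end{lemma}

\begin{proof}
Since $2B\eps\le\eta$, the pointwise bounds in Lemma \ref{basic}(i) and the bound in Lemma \ref{basic}(iii) hold for $G$, up to a constant factor. Together with \eqref{pois} and Lemma \ref{sieve}(ii) they give \eqref{psi}. With \eqref{model} and $\eps^2\lambda\le4$ they give the two moment bounds.

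Expand the products in \eqref{off} and \eqref{diag}. Each term is a function of $g_y(z-x)$ and $g_y(z'-x)$, multiplied by zero or by the indicator of a class modulo $[d,d']\le K^{1/5}$. Apply Lemma \ref{kub} on the part of $J$ in this class. We have $\sum_{d,d'}C^{\omega(d)+\omega(d')}/[d,d']\le(\log K)^{O(1)}$. Hence, by Lemma \ref{sieve}(iii), replacing the mean over $x\in J$ by the expectation in $\xi$ costs $O(m^2e^{3L^2-\sqrt{\log K}})$. Now \eqref{diag} follows from Lemma \ref{sieve}(ii).

For $p>y$, the joint law of $\one_{p\mid z-\xi}$ and $\one_{p\mid z'-\xi}$ differs from the product of its marginals by $O(p^{-2})$ if $p\nmid z-z'$, and by $O(1/p)$ otherwise. These errors add up to $\delta\ll(\log K)/y$. With the product laws, the expectation of $\Delta_T\Delta_{T'}$ is zero, as one sees by conditioning on $\xi\bmod Q$. By the Cauchy--Schwarz inequality the true expectation is
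$$\ll\delta^{1/2}\|\Delta_T(\xi)\|_4\|\Delta_{T'}(\xi)\|_4\ll m^2y^{-1/2}\log K.$$
This proves \eqref{off}.
\end{proof}

The last lemma is a local maximal inequality. It transfers a maximum of a moderate number of averages from an interval to the model.

\begin{lemma}\label{sample}
Let $D(n)$ be a real function of $g_y(n)$ with $|D|\le e^{L^2}$ and $\E D(\xi)^{100}\ll1$. For $i\le b\le(\log K)^{1/8}$ let $u_i(x)=\sum_z\alpha_i(z)D(z-x)$, where $\alpha_i$ is real and $\|\alpha_i\|_{\ell^1}\le a\le2$. Then for every interval $I$ of $4K$ integers,
$$\frac1{|I|}\#\{x\in I:\max_i|u_i(x)|>1\}\le9\,\E\max_iu_i(\xi)^2+O\big(a^2(\log K)^{-2}\big).$$
\end{lemma}

\begin{proof}
By Lemma \ref{kub}, $\langle D(z-\cdot)^{100}\rangle_I\ll1$ for every $z$. So the left side is $O(ba^{100})$, and this suffices if $a\le1/\log K$.

Otherwise let $s=\lceil(\log K)^{1/8}\rceil$, and discard the $\alpha_i$ which vanish. Choose independent points $z_{i,1},\dots,z_{i,s}$ with law $|\alpha_i|/\|\alpha_i\|_{\ell^1}$, and put
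$$\hat u_i(x)=\frac{\|\alpha_i\|_{\ell^1}}s\sum_{r\le s}\operatorname{sgn}(\alpha_i(z_{i,r}))D(z_{i,r}-x).$$
By the Marcinkiewicz--Zygmund inequality, the mean of $(\hat u_i(x)-u_i(x))^{100}$ over the sample and over $x\in I$ is $O(a^{100}s^{-50})$. The same is true with $\xi$ in place of $x$. In both cases, therefore, $\max_i|\hat u_i-u_i|\le1/3$ outside an event of probability $O(a^2(\log K)^{-2})$.

For a fixed sample, the event $\max_i|\hat u_i|>2/3$ depends on at most $bs\le(\log K)^{1/3}$ shifts of $g_y$. By Lemma \ref{kub} its probabilities for $x$ and $\xi$ differ by $O(e^{-\sqrt{\log K}})=O(a^2(\log K)^{-2})$. Up to these errors the left side is at most $\PP(\max_i|u_i(\xi)|>1/3)$, and Chebyshev's inequality finishes the proof.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Every admissible $F$ is good. That is, for every ergodic system and every $f\in L^1(X)$,
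$$\lim_{K\to\infty}\frac1{S_K}\sum_{n=1}^KF(g(n))f(\tau^nx)=\int_Xf\,d\mu\quad\text{for $\mu$-a.e. }x.$$
Moreover, $\mu\{\sup_K|\cM_Kf|>t\}\le C_F\|f\|_1/t$ for all $t>0$.
\end{theorem}

\begin{theorem}\label{sharp}
\emph{(a)} Let $\psi\ge0$. If $\psi(k)=O(k/\log k)$, then every $F$ with $|\log F(k)|\le\psi(k)$ for large $k$ is good. Otherwise there is a bad $F$ with $1\le F\le e^\psi$.

\emph{(b)} Let $E=\{k_1<k_2<\dots\}\subset\N$ be infinite. Then $\one_E$ is good if $k_{i+1}-k_i=O(k_i/\sqrt{\log k_i})$, and bad otherwise.
\end{theorem}

For $\varphi:\Z\to[0,\infty)$ with finite support put
$$M_K\varphi(x)=\frac1{S_K}\sum_{n\le K}w(n)\varphi(x+n).$$
By Calder\'on's transference principle \cite{C} and Banach's principle, Theorem \ref{main} follows from the next two propositions.

\begin{proposition}\label{maxi}
If $F$ is admissible, then $\#\{x:\sup_KM_K\varphi(x)>1\}\ll\|\varphi\|_{\ell^1}$.
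\end{proposition}

\begin{proposition}\label{bdd}
If $F$ is admissible and $f\in L^\infty(X)$, then $\cM_Kf\to\int f\,d\mu$ a.e.
\end{proposition}

We first reduce Proposition \ref{maxi} to a claim about the small primes. Put $L_j=\exp(2^j)$, and say that $K$ has \emph{generation} $j$ if $L_j\le L<L_j^2$. For such $K$ we take
$$y=\exp(L_j^4),\qquad\lambda=\lambda_j=2^{j+2}.$$
Then $L^2\le\log y\le L^4$ and $\eps\le2/\sqrt\lambda$. Only generations $j\ge j_0$ are considered, where $j_0$ is large in terms of $F$.

We use two dyadic grids on $\Z$. Their intervals of length $2^l$ are $s_l+[a2^l,(a+1)2^l)$, $a\in\Z$, where $s_l=0$ in the first grid and $3s_l\equiv1\pmod{2^l}$ in the second. Endpoints from different grids are at least $(2^l-1)/3$ apart. So if $K=2^{l-2}$, every $[x,x+K]$ lies in an interval $J$ of length $4K$ from one of the grids. We attach to a grid interval $J$ the generation and all the other parameters of $K=|J|/4$.

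Fix a grid and $\varphi$. Call $J$ \emph{light} if $\langle\varphi\rangle_{J'}\le1$ for all grid intervals $J'\supset J$, including $J$ itself. For $c=\pm4B$ and generation $j$ put
$$\theta=\frac c{\sqrt\lambda},\qquad W(n)=\frac{e^{\theta g_y(n)}}{\E e^{\theta g_y(\xi)}},\qquad D=\min(W,e^{L_j^2})-1,$$
and for $J$ of this generation put
$$V_J(x)=\frac1{|J|}\sum_{z\in J}\varphi(z)D(z-x).$$

\begin{claim}\label{small}
The number of $x$ such that $|V_J(x)|>11$ for some light $J\ni x$ is $O(\|\varphi\|_{\ell^1})$.
\end{claim}

\begin{proof}[Proof of Proposition \ref{maxi} based on Claim \ref{small}]
By homogeneity it is enough to show that $\sup_KM_K\varphi\ll1$ outside a set of size $O(\|\varphi\|_{\ell^1})$. We call sets of this size negligible. Each $M_K$ is an $\ell^1$ contraction, and $S_{2K}\ll S_K$ by Lemma \ref{basic}(ii). So we need only consider powers of two $K$ of generation at least $j_0$.

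By Lemma \ref{basic}(i), the irregular $n\le K$ have total weight $O(S_K(\log K)^{-2})$. Their contributions to $M_K\varphi$, summed over $K$, have $\ell^1$ norm $O(\|\varphi\|_{\ell^1})$. Hence they are at most $1$ outside a negligible set. The union of the intervals which are not light is negligible too.

Let $J$ be light. For $z\in J$ with $\varphi(z)>0$ put $T_z=|J|m/\varphi(z)$, and, summing over these $z$, let
$$R_J(x)=\sum_z\Delta_{T_z}(z-x)/T_z.$$
Let $X_J$ be the set of $x\in J$ such that either $|R_J(x)|>1$, or for some such $z$ the number $z-x$ is regular and $w(z-x)>T_z$. In the second case $\nu_{T_z}(z-x)\gg T_z$. Chebyshev's inequality, \eqref{off}, \eqref{diag} and $\langle\varphi\rangle_J\le1$ give
$$\#X_J\ll\sum_{z\in J}\Big(\frac{\varphi(z)}{(\log K)^2}+\beta_K(\varphi(z))\Big),\qquad\beta_K(H)=K\,\E\min\Big(1,\frac{HG^*}{Km}\Big)^2.$$
Since $\varphi(z)\le4K$ on $J$, the union of the $X_J$ is negligible provided that
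\begin{equation}\label{jop}
\sum_{K\ge H/4}\beta_K(H)\ll H\qquad(H>0).
\end{equation}

If $K\ge H^2$, then $\beta_K(H)\ll H^2(\log K)/K\ll HK^{-1/3}$ by Lemma \ref{corr}. The range $H/4\le K<H^2$ meets at most two generations. Fix one of them, let $K_1$ be its largest element in this range, and mark the objects belonging to $K_1$ by the index $1$. Then $K\le K_1\le K^3$, so $m\asymp m_1$. Also $G\le G_1$, because $\eta$ decreases with $K$. Finally, $U_1(\xi)-U(\xi)$ is independent of $g_y(\xi)+U(\xi)$ and vanishes with probability $\gg1$. These $K$ therefore contribute
$$\ll\E\sum_KK\min\Big(1,\frac{HG_1^*}{Km_1}\Big)^2\ll\frac{H\,\E G_1^*}{m_1}\ll H,$$
as $K$ runs over powers of two. This proves \eqref{jop}.

Let $x$ lie outside all these negligible sets and those of Claim \ref{small}, for both grids and both signs of $c$. Given $K$, choose $J\supset[x,x+K]$ with $|J|=4K$. It is light, and Lemma \ref{sieve}(i) gives
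$$M_K\varphi(x)\ll1+\sum_z\frac{\nu_{T_z}(z-x)}{T_z}\le2+\frac1{|J|m}\sum_z\varphi(z)\Psi_{T_z}(z-x).$$
By \eqref{model}, $W\asymp e^{\theta(g_y-\lambda)}$. In particular $W=1+D$ wherever $g_y\le10L$. Since $2B\eps\le|\theta|$, \eqref{psi} shows that the last term is $\ll\sum_{c=\pm4B}(\langle\varphi\rangle_J+V_J(x))\ll1$.
\end{proof}

\begin{proof}[Proof of Claim \ref{small}]
We first prove an $L^2$ bound in the model. Let $\mathcal T_j$ consist of the light intervals of the least length in generation $j$, together with the non-light intervals of generation $j$ whose parents are light and of generation $j$. These intervals are disjoint and satisfy $\langle\varphi\rangle_J\le2$. Every light interval of generation $j$ is a union of some of them. We show that
\begin{equation}\label{energy}
\sum_j\mathcal E_j\ll\|\varphi\|_{\ell^1},\qquad\text{where }\ \mathcal E_j=\sum_{J\in\mathcal T_j}|J|\,\E V_J(\xi)^2.
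\end{equation}

By \eqref{model}, $\E W(\xi)^{100}\ll1$. The variable $W(\xi)$ is a product of independent factors $W_p(\xi)$, $p\le y$, of mean $1$ and variance $O(\theta^2/p)$. If $p\nmid h$, then $p$ cannot divide both $\xi$ and $\xi+h$, so the covariance of $W_p(\xi)$ and $W_p(\xi+h)$ is not positive. Put $\sigma(h)=\sum_{p\mid h,\,p\le y}1/p\ll\lambda$. It follows that
$$\E W(\xi)W(\xi+h)-1\le e^{C\theta^2\sigma(h)}-1\ll\sigma(h)/\lambda.$$
The truncation changes $W(\xi)$ by $O(e^{-L_j^2})$ in $L^2$. Therefore
$$|J|\,\E V_J(\xi)^2\ll\frac1{\lambda|J|}\sum_{z\in J}\varphi(z)\sum_{z'\in J,\ \varphi(z')\le\varphi(z)}\varphi(z')\big(1+\sigma(z-z')\big).$$

Fix $J\in\mathcal T_j$ and $z\in J$. Put $H=\varphi(z)$, $t=\log(H+100)$ and $\ell(z)=\log\log t\gg1$. Since $H\le2|J|$ and $\lambda\asymp\log\log\log|J|$, we have $\ell(z)\ll\lambda$, and the term $z'=z$ of the inner sum is $\ll H\lambda\ll|J|\ell(z)$.

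For $h\ne0$ we have $\sigma(h)\le O(\ell(z))+\sigma'(h)$, where $\sigma'(h)=\sum_{p\mid h,\,p>t}1/p$. Moreover
$$\sum_{1\le h\le|J|}e^{t\sigma'(h)}\le|J|\prod_{p>t}\Big(1+\frac{e^{t/p}-1}p\Big)\ll|J|.$$
If $\varphi(z')\le H$, then $\varphi(z')\sigma'\le\varphi(z')+He^{t(\sigma'-1)}\le\varphi(z')+e^{t\sigma'}$. Thus the whole inner sum is $\ll|J|\ell(z)$, and
$$\sum_j\mathcal E_j\ll\sum_z\varphi(z)\sum_{j:\ \lambda_j\gg\ell(z)}\frac{\ell(z)}{\lambda_j}\ll\|\varphi\|_{\ell^1}.$$
This is \eqref{energy}.

To return to $\Z$ we use a Rademacher--Menshov decomposition with a bounded number of levels. Fix $j$, and let $2^l$, $l_0\le l\le l_1$, be the lengths in generation $j$. For $0\le i\le10$ let $\Gamma_i$ consist of $l_1$ and of those $l\in[l_0,l_1]$ which are divisible by $2^{(10-i)a}$, where $a$ is defined by $2^{10a}\le l<2^{10a+10}$. The sets $\Gamma_i$ increase with $i$, and $\Gamma_{10}$ contains every $l$. Let $l^{(i)}$ be the least element of $\Gamma_i$ which is at least $l$. Write $V_l(x)=V_J(x)$ when $x\in J$ and $|J|=2^l$. Then
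\begin{equation}\label{rm}
V_l=V_{l^{(0)}}+\sum_{i=1}^{10}\big(V_{l^{(i)}}-V_{l^{(i-1)}}\big).
\end{equation}

The only \emph{group} of level $0$ is $\Gamma_0$. A group of level $i\ge1$ consists of all $l\in\Gamma_i$ with a given value $l^*$ of $l^{(i-1)}$. Let $l_*$ be the least element of a group, and let $4K=2^{l_*}$. The group has $O(L_j^2)$ elements at level $0$, and at most $l_*^{1/10}$ elements at the other levels. Both numbers are at most $(\log K)^{1/8}$.

Fix a group. On each grid interval $I$ of length $2^{l_*}$ we apply Lemma \ref{sample} to the functions $u_J=V_J-V_{J^*}$. Here $J\supset I$ runs over the light intervals with $\log_2|J|$ in the group, and $J^*\supset I$ has length $2^{l^*}$. At level $0$ we take $u_J=V_J$. We may take $a=a_I$ to be twice the largest mean of $\varphi$ on a light interval containing $I$. If $\varphi^*$ is the dyadic maximal function of $\varphi$, its weak type inequality gives
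$$\sum_I|I|a_I^2\le4\sum_x\min(1,\varphi^*(x))^2\ll\|\varphi\|_{\ell^1}.$$
So the error terms of Lemma \ref{sample} contribute $O(l_*^{-2}\|\varphi\|_{\ell^1})$ points for this group. Each integer is the $l_*$ of at most $11$ groups. The total over all groups and generations is therefore $O(\|\varphi\|_{\ell^1})$.

For the main terms fix $\xi$ and put $\Phi=\sum_{J\in\mathcal T_j}V_J(\xi)\one_J$. Then $V_J(\xi)=\langle\Phi\rangle_J$ for every light $J$ of generation $j$. Let $\Phi_l$ be obtained by averaging $\Phi$ over the grid intervals of length $2^l$. Doob's inequality gives
$$\sum_I|I|\max_Ju_J(\xi)^2\le4\|\Phi_{l_*}-\Phi_{l^*}\|_{\ell^2}^2,$$
with $4\|\Phi\|_{\ell^2}^2$ on the right at level $0$. Different groups of one level have disjoint ranges $[l_*,l^*]$, so their martingale increments are orthogonal. The sum over all groups of generation $j$ is thus at most $44\|\Phi\|_{\ell^2}^2$, whose expectation is $44\mathcal E_j$.

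By \eqref{energy}, all the functions $u_J$ are at most $1$ in absolute value outside a set of size $O(\|\varphi\|_{\ell^1})$. Grid intervals containing a light interval are light, so \eqref{rm} proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bdd}]
We first replace $w$ by a bilinear weight. Let $Z=\exp(\sqrt{\log K})$, and let $P(b)$ be the largest prime factor of $b$. Let $\mathcal B$ be the set of $b>Z$ with $bP(b)\le K/Z^2$ and $g(b)\le10L$. For $n\le K$ put
$$\tilde w(n)=\sum_{n=bp,\ b\in\mathcal B,\ p>Z}F(g(b)+1)\frac{\log p}{\log(K/b)}.$$
By Lemma \ref{basic}(i), $\tilde w\le m(\log K)^{o(1)}$.

Let $K/(\log K)^2<n\le K$. If the sum is not empty, then $p>P(b)$. In that case it has a single term, and $(1-o(1))w(n)\le\tilde w(n)\le w(n)$. If it is empty and $g(n)\le10L$, write $n=bp$ with $p=P(n)$. Then either $b\le Z$, or $p'\le p<Z^2p'$ with $p'=P(b)$. The first alternative holds for $O(K/\sqrt{\log K})$ integers. By Mertens' theorem, the second holds with $p'>\exp((\log K)^{3/4})$ for $O(KL(\log K)^{-1/4})$ integers. The remaining $n$ have $P(n)\le\exp(2(\log K)^{3/4})$, and there are $O(K/\log K)$ of them \cite[Chapter III.5]{T}. Hence Lemma \ref{basic}(i) gives
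\begin{equation}\label{close}
\sum_{n\le K}|w(n)-\tilde w(n)|=o(S_K).
\end{equation}

Write $e(\alpha)=e^{2\pi i\alpha}$ and $R=(\log K)^{10}$. Let $c_q(n)=\sum_{d\mid(q,n)}d\,\mathrm{M\ddot ob}(q/d)$ be Ramanujan's sum, where $\mathrm{M\ddot ob}$ is the M\"obius function, and let $\phi$ be Euler's function. Put
\begin{gather*}
h_K(\alpha)=\frac1{S_K}\sum_{n\le K}\tilde w(n)e(n\alpha),\qquad v_K(\alpha)=\frac1K\sum_{n\le K}e(n\alpha),\\
\gamma_K(q)=\frac1{\phi(q)S_K}\sum_{n\le K}\tilde w(n)c_q(n).
\end{gather*}
Lemma \ref{basic}(iv) and the upper bounds for $\tilde w$ give $|\gamma_K(q)|\ll q^{-0.9}$ for $q\le R$. Lemma \ref{basic}(ii) and \eqref{close} give $\gamma_K(q)\to\one_{q=1}$ for fixed $q$. By dominated convergence,
\begin{equation}\label{gam}
\gamma_K(1)\to1,\qquad\sum_{2\le q\le R}q^{1/2}\gamma_K(q)^2\to0.
\end{equation}

We show that, uniformly in $\alpha$,
\begin{equation}\label{circle}
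h_K(\alpha)=\sum_{q\le R}\gamma_K(q)\sum_{a\bmod q,\ (a,q)=1}v_K(\alpha-a/q)+O(1/\log K).
\end{equation}
The fractions other than the one nearest to $\alpha$ contribute $O(R^4/K)$ to the right side.

Suppose first that $\alpha=a/q+\beta$ with $(a,q)=1$, $q\le R$ and $|\beta|\le R/K$. For $b\in\mathcal B$ we have $K/b\ge Z^2$. The Siegel--Walfisz theorem and partial summation give
$$\sum_{Z<p\le K/b}e(bp\alpha)\log p=\frac Kb\Big(\frac{c_q(b)}{\phi(q)}v_K(\beta)+O\big((\log K)^{-3}\big)\Big).$$
Summing over $b$, we get $h_K(\alpha)=\gamma v_K(\beta)+O(1/\log K)$ with $\gamma$ independent of $a$ and $\beta$. Taking $\beta=0$ and averaging over $a$ shows that $\gamma=\gamma_K(q)+O(1/\log K)$.

For all other $\alpha$ the main term of \eqref{circle} is $O(1/R)$. Dirichlet's theorem gives a reduced fraction with $|\alpha-a/q|\le q^{-2}$ and $R<q\le K/R$. Vinogradov's bilinear estimate \cite[Lemma 13.8]{IK} states that for $|x_b|,|y_n|\le1$,
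$$\sum_{bn\le K,\ b,n>Z}x_by_ne(bn\alpha)\ll K\Big(\frac1Z+\frac1q+\frac qK\Big)^{1/2}(\log K)^2.$$
It gives $h_K(\alpha)\ll(\log K)^{-2+o(1)}$. This proves \eqref{circle}.

We may assume that $f\ge0$. Passing to the natural extension of the factor generated by $f$, we may also assume that $\tau$ is invertible. Fix $\rho>1$ and let $K$ run over the numbers $\lfloor\rho^i\rfloor$. Put
$$A_{q,K}f=\frac1K\sum_{n\le K}c_q(n)f\circ\tau^n,\qquad A_q^*f=\sup_{K\ge q^{10}}|A_{q,K}f|.$$
The errors in \eqref{circle} are square summable over these $K$. So the spectral theorem and \eqref{close} yield
\begin{equation}\label{red}
\cM_Kf-\sum_{q\le R}\gamma_K(q)A_{q,K}f\to0\quad\text{a.e.}
\end{equation}

Let $f_q$ be the spectral projection of $f$ to the set of $\alpha$ within $q^{-3}$ of a reduced fraction with denominator $q$. The dominated ergodic theorem for the maps $\tau^d$, $d\mid q$, gives $\|A_q^*f_q\|_2\ll q^{0.1}\|f_q\|_2$. Also $\|A_{q,K}(f-f_q)\|_2\le q^4K^{-1}\|f\|_2$, so $\|A^*_q(f-f_q)\|_2\ll_\rho q^{-6}\|f\|_2$. For $s\ge4$ the $f_q$ with $2^s\le q<2^{s+1}$ are orthogonal. Hence $\sum_qq^{-1/2}(A_q^*f)^2$ is integrable, and so finite a.e.

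By \eqref{gam} and the Cauchy--Schwarz inequality, the sum of the terms with $q\ge2$ in \eqref{red} tends to zero a.e. Birkhoff's theorem now gives $\cM_Kf\to\int f\,d\mu$ a.e.\ along $K=\lfloor\rho^i\rfloor$. Finally, $S_K\cM_Kf$ increases with $K$, and $S_{\lfloor\rho^{i+1}\rfloor}/S_{\lfloor\rho^i\rfloor}\to\rho$ by Lemma \ref{basic}(ii). Letting $\rho\to1$ along a sequence completes the proof.
\end{proof}

For Theorem \ref{sharp} we need a criterion for divergence. It applies when the weight stays near one value $k$ of $g$ while $L$ moves away from $k$.

\begin{proposition}\label{div}
Suppose that for every $T$ there are arbitrarily large integers $k$ such that
\begin{equation}\label{crit}
\sum_{\substack{n\le K\\k-\sqrt k\le g(n)\le k}}w(n)\ge\frac{S_K}2>0\quad\text{whenever}\quad1\le\frac{(L-k)\sqrt{\log k}}k\le T.
\end{equation}
Then $F$ is bad.
\end{proposition}

\begin{proof}
Let $C_1$ be a large absolute constant, fix $r\in\N$, and put $T=2C_1r$. Let $k\to\infty$ through integers satisfying \eqref{crit}. All implied constants below are absolute. Take $y=e^{k/2}$, so that $\lambda=\log(k/2)$. For $1\le i\le r$ put $t_i=C_1i$, and choose $K_i$ with
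$$\log\log K_i=k\exp(t_i/\sqrt\lambda)+o(1).$$
Then \eqref{crit} applies to $K_i$. Both $Q$ and, for $i>1$, $K_{i-1}$ are $K_i^{o(1)}$. For $a\bmod Q$ put $Y(a)=(\lambda-g_y(a))/\sqrt\lambda$. By \eqref{model}, for bounded $s$,
\begin{equation}\label{gauss}
\E e^{sY}=e^{s^2/2+o(1)}.
\end{equation}

We first study the distribution of the weight modulo $Q$ for $K=K_i$. Let $\mathcal N_i$ be the set of regular $n$ with $k-\sqrt k\le g(n)\le k$, and put
$$\rho_i(a)=\frac1{S_K}\sum_{n\in\mathcal N_i,\ n\equiv a\ (\mathrm{mod}\ Q)}w(n).$$
Let $k-\sqrt k\le k'\le k$. By \eqref{asym} and \eqref{stir}, the number of $n\le K$ with $g(n)=k'$ is $(1+o(1))K\pi_{k'}(L)=Ke^{-o(k)}$. Only $O(Ke^{-k/4})$ of them are irregular. Hence $\sum_a\rho_i(a)\ge1/3$, and $w(n)/S_K\le K^{-1/2}$ on $\mathcal N_i$.

Put $\zeta=k'/L$ and $s=-\sqrt\lambda\log\zeta=t_i+o(1)$. Apply Lemma \ref{sieve} to $G=\kappa(\cdot-k')$, and sum the majorant over the $n\le K$ in the class $a\bmod Q$. On this class $g_y$ is constant, and $\sum_d|a_d(g_y(a))|\le K^{1/5}$. Since $|\log\zeta|\le\eta$, we have $\sum_j\kappa(j)\zeta^j\ll1$. So by \eqref{pois} and \eqref{tilt}, the number of regular $n\equiv a$ with $g(n)=k'$ is
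$$\ll\frac KQ\pi_{k'}(L)\zeta^{g_y(a)}e^{-(\zeta-1)\lambda}+K^{1/5}\ll\frac KQ\pi_{k'}(L)\big(e^{sY(a)-s^2/2}+K^{-1/2}\big).$$
Consequently $Q\rho_i$ is at most a constant times a convex combination of the functions $e^{sY-s^2/2}+K^{-1/2}$, where $s=t_i+o(1)$.

Consider the pairwise disjoint sets $\mathcal A_i=\{a:|Y(a)-t_i|<C_1/3\}$. By \eqref{gauss}, $\E e^{sY-s^2/2+|Y-s|}\ll1$. So $\rho_i$ has mass at most $1/12$ outside $\mathcal A_i$, if $C_1$ is large. On $\mathcal A_i$ we have $Q\rho_i\le\exp(t_i^2/2+0.4C_1t_i)$.

Also by \eqref{gauss}, $\#\mathcal A_i\ll Q\exp(-t_i^2/2+C_1t_i/3)$. So the classes in $\mathcal A_i$ with $Q\rho_i<\exp(t_i^2/2-0.4C_1t_i)$ have mass at most $1/12$. Thus mass at least $1/6$ lies on classes of $\mathcal A_i$ with
$$C_1^2(i^2/2-0.4i)\le\log(Q\rho_i)\le C_1^2(i^2/2+0.4i).$$
These ranges are disjoint, increase with $i$, and have length $O(i)$. By the pigeonhole principle there are numbers $1\le h_1\le\dots\le h_r$ and sets $\mathcal B_i\subset\mathcal A_i$ with
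\begin{equation}\label{levels}
Q\rho_i\ge h_i\ \text{ on }\mathcal B_i,\qquad\#\mathcal B_i\gg\frac Q{ih_i}.
\end{equation}

Now we construct $\varphi$. Choose $N_i\in[2K_i,4K_i]$ such that $N_i/Q$ is a power of two. An \emph{$i$-block} is an interval $[aN_i,(a+1)N_i)$, $a\in\Z$. Let $E_r=[0,N_r)$. For $i<r$ obtain $E_i$ from $E_{i+1}$ by keeping each of its $i$-blocks independently with probability $h_i/h_{i+1}$. Put
$$\varphi=\frac Q{h_1}\one_{E_1\cap Q\Z}.$$
The expected size of $E_i$ is $N_rh_i/h_r$, and the expectation of $\|\varphi\|_{\ell^1}$ is $N_r/h_r$.

Condition on $E_i$. Let $x$ lie in the first half of an $i$-block of $E_i$, with $-x\bmod Q$ in $\mathcal B_i$. The part of $M_{K_i}\varphi(x)$ coming from $\mathcal N_i$ has conditional mean $Q\rho_i(-x)/h_i\ge1$. For $i=1$ it is not random. For $i>1$ it is a sum of independent nonnegative terms, one for each $(i-1)$-block, and each term is at most $QN_{i-1}K_i^{-1/2}=o(1)$. By Chebyshev's inequality it exceeds $1/2$ with probability at least $1/2$.

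The sets $\mathcal B_i$ are disjoint. Hence by \eqref{levels} the expected number of $x\in[0,N_r)$ with $\max_iM_{K_i}\varphi(x)>1/2$ is
$$\gg\sum_{i\le r}\frac{N_rh_i}{h_r}\cdot\frac1{ih_i}\ge\frac{N_r}{h_r}\log r.$$
For some outcome, then, $\varphi\ne0$ and the number of these $x$ is $\gg\|\varphi\|_{\ell^1}\log r$.

Here $r$ is arbitrary. Copying $\varphi$ to a Rokhlin tower, we see that $\sup_K|\cM_Kf|$ is not of weak type $(1,1)$ in any invertible non-atomic ergodic system. The $\cM_K$ are positive $L^1$ contractions commuting with the ergodic map $\tau$. For such operators, Sawyer's theorem \cite{S} says that the maximal function is of weak type $(1,1)$ if it is a.e.\ finite for every $f\in L^1$. So $F$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $k\ge3$ we have $k/\log k\le\eps^2L+\eps^2|k-L|$. So if $|\log F(k)|=O(k/\log k)$, then \eqref{adm} holds with $k_L=\lfloor L\rfloor$. If $E$ satisfies the gap condition, then $\one_E$ is admissible, with $k_L$ the element of $E$ nearest to $L$. The positive assertions thus follow from Theorem \ref{main}.

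For the negative assertions we verify \eqref{crit}. Fix $T\ge1$, let $k$ be large, put $\delta=(\log k)^{-1/2}$, and let $\delta k\le L-k\le T\delta k$. By \eqref{asym} and \eqref{stir},
\begin{equation}\label{low}
\#\{n\le K:g(n)=k\}\gg K\pi_k(L)\ge K\exp(-T^2\delta^2k).
\end{equation}

If the gap condition in (b) fails, there are arbitrarily large $k\in E$ such that $E$ misses $(k,k+10T\delta k)$. By \eqref{mgf} with $s=2T\delta$, the elements of $E$ above $k$ contribute $O(K\exp(-10T^2\delta^2k))$ to $S_K$. By \eqref{upper}, the elements below $k-\sqrt k$ contribute
$$\ll K\pi_k(L)\sum_{j>\sqrt k}(1+\delta)^{-j}=o(K\pi_k(L)).$$
Together with \eqref{low} this gives \eqref{crit}.

In (a), suppose that $\psi(k)\log k/k$ is unbounded. Choose a sufficiently rapidly increasing sequence $k_i$ with $2i^2k_i/\log k_i\le\min(\psi(k_i),k_i/10)$. Put $F(k_i)=\exp(2i^2k_i/\log k_i)$, and $F=1$ elsewhere. Take $k=k_i$ and $T=i$. By \eqref{low}, the value $k$ contributes $\gg K\exp(i^2k/\log k)$ to $S_K$. The values $k_j$ with $j>i$ exceed $10L$, and contribute $O(K)$ by \eqref{mgf} with $s=1/2$. At all other values $F\le k$, by the rapid growth of the sequence, so they contribute at most $Kk$. Again \eqref{crit} holds, and Proposition \ref{div} completes the proof.
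\end{proof}

\end{document}
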